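\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\bigl\langle\!\bigl\langle #1\bigr\rangle\!\bigr\rangle}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}\nolimits}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\bD}{\mathbf{D}}

\begin{document}

\title{Self-dual Einstein--Yang--Mills Theory and One-Loop All-Plus
Amplitudes for Any Number of Gluons and Gravitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The one-loop determinant of the coupled self-dual Einstein and Yang--Mills
equations is evaluated on a background of arbitrarily many plane waves. It
gives a closed formula for the amplitudes with $n$ gluons and $m$ gravitons of
positive helicity, at order $g^n\kappa^m$. The case $n=0$ proves the
all-multiplicity graviton formula conjectured by Bern, Dixon, Perelstein and
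Rozowsky.
\end{abstract}

\noindent\emph{Keywords:} self-dual, Yang--Mills, gravity, helicity, amplitude
\bigskip

Amplitudes whose external particles all have positive helicity first appear at
one loop, where they are finite and rational. For gluons they are known at
every multiplicity~\cite{bcdk,mahlon}. Following a suggestion of
Bardeen~\cite{bardeen}, Cangemi~\cite{cangemi} showed that they are generated
by a scalar action for the self-dual Yang--Mills (SDYM) equations, and Chalmers
and Siegel~\cite{cs} obtained them from a related action. This correspondence
identifies two loop integrals without evaluating either, and much less is known
once gravitons are added. For gravitons alone, Bern, Dixon, Perelstein and
Rozowsky (BDPR) conjectured a general formula in 1998 and verified it through
six points~\cite{bdpr1,bdpr2}. It has since been studied by
recursion~\cite{bmst} and given a generating function~\cite{mason}, but a
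recent review records that no proof exists~\cite{miller}. The mixed
gluon-graviton amplitudes have been computed at four points~\cite{npt,fp}.
Anomaly cancellation on twistor space indicates that, for suitable matter
content, all these amplitudes are cancelled by the exchange of an
axion~\cite{costello,bss,bc}. In the gravitational cases this was checked at
four points in Ref.~\cite{bss}.

In this paper, I extend Cangemi's result to the SDYM equations coupled to
self-dual gravity and carry out the loop integral for any number of gluons and
gravitons. The outcome is the pair of formulas~(\ref{mainA})
and~(\ref{mainM}). Section~1 fixes the notation and lists the results that I
take from the literature. Section~2 describes the self-dual background, and
section~3 constructs the scalar propagator on it. In section~4 this propagator
is closed into a loop. The amplitudes are put in closed form in section~5, and
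the BDPR formula is derived in section~6. The last section contains some
remarks.

\section{A brief review of all-plus amplitudes}

I use the light-cone components $p_{0\pm z}=p_0\pm p_z$ and
$p_{x\pm\ii y}=p_x\pm\ii p_y$, grouped into two-component spinors,
\begin{equation}
 \tilde p=(p_{x+\ii y},p_{0-z}),\qquad \check p=(p_{0+z},p_{x-\ii y}),\qquad
 p^2=[\check p\,\tilde p],
\end{equation}
where $[r\,s]=r_1s_2-r_2s_1$. Brackets with a comma are commutators. An
external momentum $k_j$ is null, so $\tilde k_j=\pi_j$ and
$\check k_j=Q_j\pi_j$ for some number $Q_j$. Put $Q_{ij}=Q_i-Q_j$ and
\begin{equation}
 s_{ij}=2k_i\cdot k_j=Q_{ij}[\pi_i\pi_j],\qquad
 C_{ij}=C_{ji}=\frac{[\pi_i\pi_j]}{Q_{ij}},\qquad C_{jj}=0 .
\end{equation}
The usual spinor products are $\langle ij\rangle=Q_{ji}$ and
$[ij]=[\pi_i\pi_j]$, in a particular normalization of the spinors. Momentum
conservation reads $\sum\pi_j=\sum Q_j\pi_j=0$.

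There are $n$ gluons, with generators $T_j$, and $m$ gravitons, and
$N=n+m\geq4$. The index $h$ always runs over gravitons. I work at order
$g^n\kappa^m$ and omit the factor $g^n(\kappa/2)^m$. At this order a single
species runs in the loop. The supersymmetry Ward identities~\cite{swi} imply
that a massless particle with two helicity states contributes like a complex
scalar in the same representation, with a minus sign for
fermions~\cite{bdpr1,npt}. This includes the gluon and, for $n=0$, the
graviton. It is therefore enough to treat one minimally coupled complex scalar
in a representation $R$. Its amplitude is
\begin{equation}
 \mathcal A=\sum_{\text{cyclic orders}}\tr_R(T_1\cdots T_n)\,A(1,\dots,n;\{h\})
 \quad(n\geq1),
\end{equation}
and $\mathcal A=(\dim R)\,M_m$ for $n=0$. Thus $M_m$ is also the amplitude of
pure Einstein gravity.

The four-point values are known~\cite{bk,npt,bdpr1}. With the gravitons listed
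after the semicolon, they are
\begin{equation}\label{four}
\begin{gathered}
 A(1,2,3,4)=-\frac{\ii}{96\pi^2}C_{12}C_{34},\qquad
 A(1,2;3,4)=-\frac{\ii}{192\pi^2}s_{12}C_{12}C_{34}^2,\\
 A(1,2,3;4)=A(1;2,3,4)=0,\\
 M_4=-\frac{\ii}{1920\pi^2}(C_{12}C_{34})^2(s_{12}^2+s_{13}^2+s_{23}^2).
\end{gathered}
\end{equation}
The product $C_{12}C_{34}$ is totally symmetric. The color-ordered amplitudes
quoted for an adjoint loop are $2A$, because $\tr_{\rm adj}$ contains both
orientations of a fundamental trace.

\section{Self-dual equations}

Introduce the coordinates $u=-\frac{\ii}{2}(x_{0+z},x_{x-\ii y})$ and
$v=\frac{\ii}{2}(x_{x+\ii y},x_{0-z})$, for which
$\ii p\cdot x=[\tilde p\,u]+[\check p\,v]$ and $x^2=4[u\,v]$. For a spinor $s$
define
\begin{equation}
 \partial_s=s\cdot\frac{\partial}{\partial u},\qquad
 D_s=s\cdot\frac{\partial}{\partial v}+\partial_{Hs},\qquad
 \bD_s=D_s+\partial_s\Phi .
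\end{equation}
The subscripts $1,2$ will stand for $s=(1,0)$ and $s=(0,1)$. The field $\Phi$
takes values in the gauge algebra. The field $H$ is a traceless $2\times2$
matrix of the form $Hs=\partial_s\rho$, and it describes the metric
$4[(du-Hdv)\,dv]$. Its determinant is constant and the vector fields
$\partial_s,D_s$ are divergence free. The self-dual equations state that the
two operators $\bD_s-\zeta\partial_s$ commute for every $\zeta$~\cite{mw}. They
consist of Pleba\'nski's second heavenly equation for $H$ and of
\begin{equation}\label{sdym}
 \Box\Phi+[\partial_1\Phi,\partial_2\Phi]=0,\qquad
 \Box=D_1\partial_2-D_2\partial_1=\partial_2D_1-\partial_1D_2 .
\end{equation}
For $H=0$ this is the equation of Ref.~\cite{cangemi}, up to the normalization
of $\Phi$. A self-dual gauge field has no stress tensor, so every solution also
solves the full Einstein--Yang--Mills equations.

The kinetic operator of the scalar is
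\begin{equation}
 \DD=\bD_1\partial_2-\bD_2\partial_1=\partial_2\bD_1-\partial_1\bD_2 .
\end{equation}
It reduces to $p^2$ in the vacuum. A Fourier mode of the background with
momentum $K$ gives the vertex
\begin{equation}\label{vertex}
 \Phi_K[\tilde K\tilde p]+[\tilde p\,H_K\tilde p],\qquad
 H_K\propto\tilde K[\tilde K\,\cdot\,].
\end{equation}
The linearization of the heavenly equation is $\Box$, and that
of~(\ref{sdym}) in $\Phi$ is $\DD$ in the adjoint representation. The heavenly
equation does not contain $\Phi$. Hence an action that imposes both equations
with Lagrange multipliers, as in Ref.~\cite{cs}, has the one-loop determinant
$(\det\Box\,\det\DD_{\rm adj})^{-1}$. These are the scalar loops of section~1,
and the task is to evaluate them.

The solution built from plane waves is known~\cite{rs,miller2}; I recall it in
the form needed later. Attach to each wave a commuting parameter $\eta_j$ with
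$\eta_j^2=0$, so that all series terminate. For gluons and gravitons alike,
define $e_j$ and $\Pi_j$ by iterating
\begin{equation}\label{dress}
 e_j=\eta_j\mathrm e^{\theta_j},\qquad
 \theta_j=\ii k_j\cdot x+\sum_hC_{jh}e_h,\qquad
 \Pi_j=\pi_j+\sum_hC_{jh}e_h\Pi_h ,
\end{equation}
and put
\begin{equation}\label{Hw}
 H=\sum_he_h\pi_h[\Pi_h\,\cdot\,],\qquad
 w(\zeta)=u+\zeta v+\sum_h\frac{\pi_he_h}{\zeta-Q_h}.
\end{equation}
The matrix $H$ is traceless because $e(1-Ce)^{-1}$ is symmetric, where $e$ is
the diagonal matrix of the $e_h$. Also $\theta_j=[\pi_jw(Q_j)]$. Substitution
into the differential of~(\ref{dress}) shows that
$d\theta_j=[\Pi_j\,(du-Hdv+Q_jdv)]$, that is,
\begin{equation}\label{dtheta}
 \partial_s\theta_j=[\Pi_js],\qquad D_s\theta_j=Q_j[\Pi_js].
\end{equation}
It follows that $Hs=\partial_s\sum_h\pi_he_h$, and that
$L_s(\zeta)=D_s-\zeta\partial_s$ satisfies $L_s(Q_j)\theta_j=0$ and
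$L_s(\zeta)w(\zeta)=0$. The commutator $[L_1,L_2]$ has only $u$ components and
annihilates $w$, so it vanishes.

For the gauge field, let $f_j$ be any matrices proportional to $\eta_j$ with
$L_s(Q_j)f_j=0$. Define $\Psi$ and $\Phi$ recursively by
\begin{equation}\label{Psi}
 \Psi(\zeta)=1+\sum_j\frac{\Psi(Q_j)f_j}{\zeta-Q_j},\qquad
 \Phi=\sum_j\Psi(Q_j)f_j .
\end{equation}
The singular term of $\Psi(Q_j)$ drops out since $\eta_j^2=0$. Then
\begin{equation}\label{lax}
 \bigl(L_s(\zeta)+\partial_s\Phi\bigr)\Psi(\zeta)=0 .
\end{equation}
Indeed, by induction on the number of $f$'s, this operator sends
$\Psi(Q_j)f_j$ to $-(\zeta-Q_j)\partial_s(\Psi(Q_j)f_j)$, and the sum over $j$
cancels the term $\partial_s\Phi$. The choice $f_j=e_jT_j$ gives the self-dual
gauge field,
\begin{equation}\label{Phi}
 \Phi=\sum_{r\ge1}\sum_{j_1,\dots,j_r}
 \frac{e_{j_1}T_{j_1}\cdots e_{j_r}T_{j_r}}{Q_{j_2j_1}\cdots Q_{j_rj_{r-1}}}.
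\end{equation}

Iterating~(\ref{dress}) expresses $e_j$ as a sum over trees rooted at $j$. The
other vertices are gravitons, each edge has weight $C_{il}$, and each vertex
carries its plane wave. By~(\ref{dtheta}), $e_j\Pi_j$ is the same sum with each
tree multiplied by its total spinor $\sum\pi_i$. Likewise $H_K$ is
$\tilde K[\tilde K\,\cdot\,]$ times a sum over unrooted trees.

The poles of the background can be read off from this description. A pole in
$Q_{ij}$ comes from an edge $ij$, or from two adjacent gluons
in~(\ref{Phi}), and it is simple. At $Q_i=Q_j$ let $P$ be the wave with
$\pi_P=\pi_i+\pi_j$ and $Q_P=Q_i$. Since $C_{li}+C_{lj}=C_{lP}$, the residue in
$Q_{ij}$ is the background with $i,j$ replaced by $P$, according to the rule
\begin{equation}\label{rule}
\begin{array}{lll}
 \text{two gravitons:}&P\text{ a graviton},&\text{factor }[\pi_i\pi_j];\\
 \text{gluon }i,\text{ graviton }j:&T_P=T_i,&\text{factor }[\pi_i\pi_j];\\
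 \text{two gluons:}&T_P=[T_j,T_i],&\text{factor }1.
\end{array}
\end{equation}

\section{The scalar propagator}

The external fields are four-dimensional. In $4-2\epsilon$ dimensions the
scalar therefore has the propagator $G=(\DD-\mu^2)^{-1}$, where $\mu$ is the
extra-dimensional part of its momentum. I now construct $G$ up to a remainder
proportional to $\mu^2$. The construction is modelled on the massless
propagators in instanton backgrounds~\cite{bccl,atiyah}, and the isolation of
such a remainder follows the strategy of Mahlon for gluons~\cite{mahlon}.

Let a prime denote evaluation at a second point $x'$; all derivatives act on
$x$. Define
\begin{equation}\label{ebar}
 \bar e_j=\eta_j\int_0^1dt_j\,\mathrm e^{t_j\theta_j+(1-t_j)\theta_j'},
 \qquad\text{so that}\qquad e_j-e_j'=\bar e_j(\theta_j-\theta_j').
\end{equation}
Let $\bar\Pi_j$ and $\bar H$ be obtained from the expressions for $\Pi_j$ and
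$H$ in~(\ref{dress}) and~(\ref{Hw}) by replacing every $e_h$ by $\bar e_h$, and
set
\begin{equation}
 \bar v=v-v',\qquad \bar u=u-u'-\bar H\bar v .
\end{equation}

Since $L_s(Q_h)\bar e_h=0$, we may use~(\ref{Psi}) with
$f_h=-\bar e_h\pi_h[\pi_h\,\cdot\,]$. Call the resulting $2\times2$ matrix
$\Lambda(\zeta)$. It satisfies $\Lambda(Q_j)\pi_j=\bar\Pi_j$, and its potential
is $-\bar H$. With $\nabla_s=D_s-\partial_s\bar H$, Eq.~(\ref{lax}) becomes
$(\nabla_s-\zeta\partial_s)\Lambda=0$. Moreover
\begin{equation}\label{Lambda}
 \det\Lambda(\zeta)=1,\qquad
 \Lambda(\zeta)\bigl(w(\zeta)-w'(\zeta)\bigr)=\bar u+\zeta\bar v .
\end{equation}
To see this, note that both left sides have at most simple poles, at
$\zeta=Q_h$. The first residue is proportional to $\tr f_h=0$. The second is
$\Lambda(Q_h)\pi_h\bigl(e_h-e_h'-\bar e_h(\theta_h-\theta_h')\bigr)=0$. The
expansion at $\zeta=\infty$ then gives the right sides.

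Two consequences of~(\ref{Lambda}) are
$\theta_j-\theta_j'=[\bar\Pi_j\,(\bar u+Q_j\bar v)]$ and
$(\nabla_s-\zeta\partial_s)(\bar u+\zeta\bar v)=0$. The latter reads
\begin{equation}\label{uv}
 \nabla_s\bar u=0,\qquad\partial_s\bar v=0,\qquad
 \nabla_s\bar v=\partial_s\bar u\equiv\sigma_s=s-(\partial_s\bar H)\bar v .
\end{equation}

The gauge field enters through
\begin{equation}
 y_j=\Psi(Q_j)\,\bar e_jT_j\,\Psi'(Q_j)^{-1}\,\bar\Pi_j,\qquad
 Y=\sum_{\text{gluons}}y_j,\qquad U=1-[Y\bar v].
\end{equation}
The function $\Psi(\zeta)\Psi'(\zeta)^{-1}$ tends to $1$ at infinity and has
simple poles with residues $[y_j\,(\bar u+Q_j\bar v)]$. Hence
\begin{equation}
 \Psi(\zeta)\Psi'(\zeta)^{-1}
 =U+\sum_j\frac{[y_j\,(\bar u+\zeta\bar v)]}{\zeta-Q_j}.
\end{equation}
Apply $\bD_s-\zeta\partial_s$, which annihilates the left side. On the right,
the traceless matrix $\partial_s\bar H$ preserves the bracket, and
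$(\bD_s-\partial_s\bar H-Q_j\partial_s)y_j=0$. We obtain
\begin{equation}\label{dU}
 \bD_sU=[\partial_sY\,\bar u],\qquad\partial_sU=-[\partial_sY\,\bar v].
\end{equation}

Now let $F(u,v)$ be a Lorentz invariant distribution. In particular it is
invariant under $\mathrm{SL}(2)$ acting on $u$ and $v$ together. Define
$\bar F=F(\bar u,\bar v)$ by its Taylor series in $\bar H\bar v$, which
terminates. By~(\ref{uv}) and this invariance,
$\partial_s\bar F=\sigma_s\cdot\partial_{\bar u}\bar F$ and
$D_s\bar F=\sigma_s\cdot\partial_{\bar v}\bar F$. Using
$\partial_1\sigma_2=\partial_2\sigma_1$ and~(\ref{dU}), we find
\begin{equation}
 \Box\bar F=J\,\overline{\Box_0F},\qquad\DD U=W,
\end{equation}
where $\Box_0$ is the flat operator and
\begin{equation}
 J=[\sigma_1\sigma_2],\qquad
 W=[\partial_1Y\,\sigma_2]-[\partial_2Y\,\sigma_1].
\end{equation}
The remaining terms of $\DD(U\bar F)$ are
\[
 \bD_1U\,\partial_2\bar F+\partial_2U\,D_1\bar F-(1\leftrightarrow2).
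\]
They are the variation of $\bar F$ under the linear map
$r\mapsto[\partial_1Y\,r]\sigma_2-[\partial_2Y\,r]\sigma_1$, applied to both
$\bar u$ and $\bar v$. Only the trace of this map acts on $F$, and that trace
is $W$. Therefore
\begin{equation}\label{key}
 \DD(U\bar F)=JU\,\overline{\Box_0F}
 +W\,\overline{(1+\tfrac12x\cdot\partial)F}.
\end{equation}

Let $F_r$ be the Fourier transform of $(p^2-\mu^2+\ii0)^{-r}$. Then
$\Box_0F_1=\delta+\mu^2F_1$ and $(1+\frac12x\cdot\partial)F_1=\mu^2F_2$. Since
$\bar v\,\delta=0$, we have $JU\bar\delta=\delta$, and~(\ref{key}) becomes
\begin{equation}\label{param}
 (\DD-\mu^2)(U\bar F_1)=\delta+\mu^2E,\qquad E=(J-1)U\bar F_1+W\bar F_2 .
\end{equation}
At $\mu=0$ this exhibits an exact Green function proportional to
$U/[\bar u\,\bar v]$. For the loop we keep $\mu$. When $\mu^2$ has a negative
imaginary part, $p^2-\mu^2$ has no real zero, so~(\ref{param}) can be inverted
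without ambiguity at each order in the $\eta$'s. The Feynman propagator thus
obeys
\begin{equation}\label{G}
 G=U\bar F_1-\mu^2\,GE .
\end{equation}

\section{One-loop amplitudes}

The amplitude $\mathcal A$ is the coefficient of $\eta_1\cdots\eta_N$ in
$-\Tr\log(\DD-\mu^2)$, with the momentum delta function removed. The trace
includes the integral over $\mu$. Mark one leg $j$ and write
$\delta=\partial/\partial\eta_j$ in this section. By~(\ref{G}) we need
\begin{equation}\label{split}
 -\Tr(\delta\DD\,G)=-\Tr(\delta\DD\,U\bar F_1)+\Tr(\mu^2\,\delta\DD\,GE),
\end{equation}
where $G$, $U$, $\bar F_1$ and $E$ involve only the other legs.

When the two-point functions of section~3 are expanded in the $\eta$'s, each
wave $i$ appears as $\exp\ii k_i\cdot(t_ix+(1-t_i)x')$. Here $t_i$ is the
integration variable of~(\ref{ebar}) if the wave comes from $\bar e_i$, and is
$0$ or $1$ otherwise. Write $q=\sum t_ik_i$ for a given term. If $p$ is the
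momentum in $F_r$, the momentum leaving $x$ is $p+q$. A factor $\bar v$ acts as
\begin{equation}\label{vbar}
 (p^2-\mu^2)^{-r}\ \longmapsto\ r\,\tilde p\,(p^2-\mu^2)^{-r-1}.
\end{equation}
The first trace in~(\ref{split}) is therefore a sum of scaleless integrals and
vanishes.

In the second trace, apart from the factor $\mu^2$, the numerators depend on
the loop momentum only through $\tilde p$, by~(\ref{vertex})
and~(\ref{vbar}). The two components of $\tilde p$ are null and mutually
orthogonal. After Feynman parametrization one may thus replace $\tilde p$ by
its shift, and no tensor integral remains. If the propagators have total power
$\nu$, the momentum integral is
\begin{equation}\label{int}
 \int\frac{d^{4-2\epsilon}\ell}{(2\pi)^{4-2\epsilon}}
 \frac{\mu^2}{(\ell^2+\Delta+\ii0)^\nu}\ \propto\
 \epsilon\,\Gamma(\nu-3+\epsilon)\,(-\Delta-\ii0)^{3-\nu-\epsilon}.
\end{equation}
It tends to $\ii/32\pi^2$ for $\nu=3$, and is of order $\epsilon$ for $\nu>3$.
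The parameter integrals could in principle supply a compensating pole. I show
in Appendix~A that they do not, when the unmarked momenta have positive energy.
Only the terms with $\nu\le3$ then survive.

Since $J-1$ is at least linear in $\bar v$, we always have $\nu\geq3$. Equality
requires that $G$ be the free propagator and that $E$ be reduced to
\begin{equation}
 -[\tilde q\,\bar H\bar v]\,F_1+[\tilde q\,Y]\,F_2\ \longmapsto\
 \frac{[\tilde q\,Y]-[\tilde q\,\bar H\tilde p]}{(p^2-\mu^2)^2}.
\end{equation}
Combine this denominator with that of $G$, using the weight
$2(1-\beta)\,d\beta$. The shift is $p=-\beta q$, and the vertex~(\ref{vertex})
is evaluated at $(1-\beta)q$. The integral over $\beta$ gives
\begin{equation}\label{master}
\begin{split}
 \mathcal A=\frac{\ii}{960\pi^2}\tr_R\Bigl\{\,&
 \delta\Phi_K\,[\tilde K\tilde q]\,
 \bigl(20\,[\tilde q\,Y]+5\,[\tilde q\,\bar H\tilde q]\bigr)\\
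 &+[\tilde q\,\delta H_K\tilde q]\,
 \bigl(15\,[\tilde q\,Y]+3\,[\tilde q\,\bar H\tilde q]\bigr)\Bigr\}.
\end{split}
\end{equation}
One sums over the modes $K$ and over the terms of $Y$ and $\bar H$, each with
its own $q$, sets $x=x'=0$, and takes the coefficient of $\prod_{i\ne j}\eta_i$.
The remaining integrals over the $t_i$ have polynomial integrands. For gluons,
a similar reduction to a two-point insertion is known from light-cone
perturbation theory~\cite{bstz}.

The restriction to positive energies must still be removed. For a given mode of
$\delta\DD$, the left side of~(\ref{split}) is a finite sum of ordinary Feynman
integrals. They depend only on the momenta of the waves in $G$, with $K$ equal
to minus their sum, and their denominators are
$\sum c_{il}s_{il}+\ii0$ with $c_{il}\geq0$. Replace one spinor $\pi_i$ by
$\mathrm e^{\ii\varphi}\pi_i$ and let $\varphi$ go from $0$ to $\pi$. The
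invariants $s_{il}$ move through the upper half plane and meet no singularity.
The result therefore continues to the region where one unmarked leg has
negative energy. When $\delta\DD$ is the single wave $j$, we must also let
$K^2\to0$. The integrals are continuous in this limit: soft and collinear
singularities at one loop are logarithmic, and a vertex with null momentum $K$
contains the factor $[\tilde K\tilde p]$, which vanishes in both regions.

Thus~(\ref{master}) is the amplitude of a physical process $2\to N-2$ when
either incoming leg is marked. Any two legs can be chosen as the incoming ones,
and a rational function is determined by its values on an open set of real
momenta. Consequently~(\ref{master}) defines one and the same rational function
on the momentum-conserving configurations, whichever leg is marked. It has
three properties.
\begin{enumerate}
\item It is polynomial in the $\pi_i$, and its only poles are at $Q_{il}=0$.
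\item It is homogeneous of degree $2-N$ in the $Q_i$, because a term with $r$
waves in $\Phi$, $H$, $Y$ or $\bar H$ has degree $1-r$.
\item For $N\geq5$ its poles are simple, and the residue in $Q_{ij}$ is the
$(N-1)$-point amplitude given by the rule~(\ref{rule}).
\end{enumerate}
To obtain the third property, mark leg $j$. Then $Q_j$ occurs only in
$\delta\Phi$ and $\delta H$. Their residues are given by~(\ref{rule}), and the
result is again~(\ref{master}), now with the leg $P$ marked.

\section{The amplitudes in closed form}

Let $\av{f}$ be the coefficient of $\eta_1\cdots\eta_N$ in $f(x)$, for conserved
total momentum. It does not depend on $x$ and it vanishes on total derivatives,
so that $\av{f\,\Box f'}=\av{f'\,\Box f}$. Define
\begin{equation}
\begin{gathered}
 B=\sum_{h<h'}e_he_{h'}\frac{[\Pi_h\Pi_{h'}]^3}{Q_{hh'}},\qquad
 \mathcal S=\sum_{a<b}Q_{ab}[\Pi_a\Pi_b],\\
 \mathcal Y=\sum_{a<b<c<d}Q_{ab}[\Pi_b\Pi_c]\,Q_{cd}[\Pi_d\Pi_a],
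\end{gathered}
\end{equation}
where $\mathcal S$ and $\mathcal Y$ are sums over the gluons $1,\dots,n$. I
claim that the amplitudes with one gluon vanish and that, for all $N\geq4$,
\begin{align}
 A(1,\dots,n;\{h\})&=-\frac{\ii}{96\pi^2}\,
 \frac{\av{e_1\cdots e_n\,(\mathcal Y-\tfrac12B\mathcal S)}}
 {Q_{21}Q_{32}\cdots Q_{1n}}\qquad(n\geq2),\label{mainA}\\
 M_m&=-\frac{\ii}{3840\pi^2}\av{B^2}.\label{mainM}
\end{align}

For $m=0$, Eq.~(\ref{mainA}) is the gluon amplitude of
Refs.~\cite{bcdk,mahlon}. The term $\mathcal Y$ adds gravitons by a simple
rule. One sums over forests of gravitons rooted at the gluons, with weight
$C_{il}$ for each edge, and replaces each gluon spinor in the numerator by the
total spinor of its tree. The terms containing $B$ start at two gravitons.
Their form was suggested to me by the axion exchange of Ref.~\cite{bss}, but
the proof does not use that mechanism.

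For $N=4$ the claim agrees with~(\ref{four}). For $N\geq5$, the three
properties of section~4 determine the amplitude from those with $N-1$ legs, by
an argument familiar from on-shell recursion (see for example
Ref.~\cite{twoloop}). Fix generic $\pi_j$ with $\sum\pi_j=0$, and let $Q$ vary
in the linear space $\sum Q_j\pi_j=0$. The hyperplanes $Q_{ij}=0$ in this space
are distinct. Indeed, two of them coincide only if
$Q_{ij}-cQ_{kl}=\sum_r[s\,\pi_r]Q_r$ identically for some spinor $s\neq0$. This
makes $s$ proportional to every $\pi_r$ outside the two pairs and, for disjoint
pairs, also to $\pi_i+\pi_j$. That is impossible for generic spinors when
$N\geq5$. The difference of two functions with the three properties therefore
has no poles. It is a polynomial of negative degree in $Q$, and so it is zero.

The first two properties are evident for~(\ref{mainA}) and~(\ref{mainM}). It
remains to compute their residues. For this I need two identities.
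From~(\ref{dtheta}), $\Box e_j=0$ and
$\Box(e_ie_j)=Q_{ij}[\Pi_i\Pi_j]e_ie_j$. Hence
\begin{equation}\label{boxes}
 e_1\cdots e_n\,\mathcal S=\Box(e_1\cdots e_n),\qquad
 B=-\Box\log\det(1-Ce),
\end{equation}
with matrices indexed by the gravitons. For the second identity put
$\Gamma=(1-Ce)^{-1}C$, and let $Q$ be the diagonal matrix of the $Q_h$. The
matrix $[\pi_h\pi_{h'}]$ is the commutator $[Q,C]$, and $\Pi=(1-Ce)^{-1}\pi$.
It follows that
\[
 [\Pi_h\Pi_{h'}]=\bigl((1-Ce)^{-1}[Q,C](1-eC)^{-1}\bigr)_{hh'}
 =Q_{hh'}\Gamma_{hh'} .
\]
The second derivative of $\log\det(1-Ce)$ with respect to $e_h$ and $e_{h'}$ is
$-\Gamma_{hh'}^2$, and the chain rule gives~(\ref{boxes}).

I also use a consequence of~(\ref{dress}) and of~(\ref{Lambda}) at $x'=x$. When
$Q_1=Q_2$, and in any term multiplied by $\eta_1\eta_2$,
\begin{equation}\label{merge}
 \theta_1+\theta_2=\theta_P,\qquad\Pi_1+\Pi_2=\Pi_P,\qquad
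 [\Pi_1\Pi_2]=[\pi_1\pi_2].
\end{equation}

\paragraph{A gluon and a graviton.}
Each gluon enters~(\ref{mainA}) through $e_j$ or $e_j\Pi_j$, and $B$ does not
depend on the gluons. The pole comes from one edge of a tree. Contracting that
edge preserves the total spinor of the tree, so the residue is as
in~(\ref{rule}).

\paragraph{Two gravitons.}
Call them $1$ and $2$. The same argument applies when they lie in the tree of a
gluon, and to the terms of $B$ in which neither $h$ nor $h'$ is $1$ or $2$. If
$h=1$ and $h'\ne2$, the pole is in $e_1\Pi_1^3$, where powers denote symmetric
tensor products. By~(\ref{dress}) its residue is
$[\pi_1\pi_2]\,e_1e_2(\Pi_1^3+3\Pi_1^2\Pi_2)$. Adding the term with $h=2$
completes the cube $\Pi_P^3$. There is finally the term $\{h,h'\}=\{1,2\}$.
Identifying $\eta_1\eta_2$ with $\eta_P$, we get
\begin{equation}
 \mathop{\mathrm{Res}}_{Q_{12}=0}B
 =[\pi_1\pi_2]\,B\big|_{\text{linear in }\eta_P}+[\pi_1\pi_2]^3\,e_P .
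\end{equation}
The first term is the required one. By~(\ref{boxes}), the second multiplies a
function of the form $\Box f$ in both~(\ref{mainA}) and~(\ref{mainM}). It drops
out because $\av{e_P\Box f}=\av{f\,\Box e_P}=0$.

\paragraph{Two gluons.}
I first show that $\av{e_1\cdots e_n\mathcal Y}$ is cyclically symmetric.
By~(\ref{dtheta}), each term of $\mathcal Y$ is a chiral Dirac trace of the four
null covectors $d\theta_a,\dots,d\theta_d$. Its parity-even part is cyclic. Its
parity-odd part is a constant multiple of
$d\theta_a\wedge d\theta_b\wedge d\theta_c\wedge d\theta_d/d^4x$. Moving gluon
$1$ from the first to the last position thus changes $\mathcal Y\,d^4x$ by a
multiple of $d\theta_1\wedge\Xi$, where
\[
 \Xi=\sum_{1<b<c<d}d\theta_b\wedge d\theta_c\wedge d\theta_d .
\]
Now $\sum_{j>1}d\theta_j\wedge\Xi=0$, since each set of four labels occurs four
times with alternating signs. Hence
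$e_1\cdots e_n\,d\theta_1\wedge\Xi=d(e_1\cdots e_n\,\Xi)$, which does not
contribute.

The term $\mathcal S$ is totally symmetric, so it suffices to study the pole at
$Q_1=Q_2$. The terms of $\mathcal Y$ and $\mathcal S$ that contain both labels
have the factor $Q_{12}$. The others combine by~(\ref{merge}) into the
expressions with $P$ in place of $1,2$. For $n\geq3$ the residues of
$A(2,1,\dots)$ and $A(1,2,\dots)$ in $Q_{12}$ are therefore $+A(P,\dots)$ and
$-A(P,\dots)$. This reproduces $T_P=[T_2,T_1]$. For $n=2$ the pole is again
simple, and its residue is proportional to $\av{e_PB}$. This is zero
by~(\ref{boxes}), as the rule requires.

Finally, the residues of an amplitude with one gluon are again amplitudes with
one gluon, so these all vanish by induction. This completes the proof
of~(\ref{mainA}) and~(\ref{mainM}).

\section{The formula of Bern, Dixon, Perelstein and Rozowsky}

The conjecture of Ref.~\cite{bdpr1} is
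\begin{equation}\label{bdpr}
 M_m=-\frac{\ii\,(-1)^m}{(4\pi)^2\,960}\,\Sigma,\qquad
 \Sigma=\sum_{a<b}\sum_{\{S,S'\}}h(a,S,b)\,h(b,S',a)\,\tr^3[a\,S\,b\,S'].
\end{equation}
The inner sum is over unordered partitions of the remaining legs into two
non-empty sets. The Dirac trace contains $k_a$, $k_b$ and the total momenta of
$S$ and $S'$. The half-soft function is a sum over the spanning trees of
$S$~\cite{bdpr2,fenghe},
\begin{equation}\label{half}
 h(a,S,b)=\sum_{\text{trees}}\ \prod_{\text{edges }ij}
 \frac{[ij]}{\langle ij\rangle}\
 \prod_{i\in S}\bigl(\langle ai\rangle\langle ib\rangle\bigr)^{\deg i-2}.
\end{equation}
In view of~(\ref{mainM}), I have to show that $\Sigma=4(-1)^m\av{B^2}$. I use
the generating function of the trees~(\ref{half}), which was applied to this
formula by Mason~\cite{mason}.

Fix $a\neq b$ and consider the background made of the other gravitons. Define
new coordinates $\hat x$ by $\hat u+\zeta\hat v=w(\zeta)$ at $\zeta=Q_a$ and
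$\zeta=Q_b$. Letting $x'\to x$ in~(\ref{Lambda}) gives
$dw=\Lambda^{-1}(du-Hdv+\zeta dv)$ with $\det\Lambda=1$. The change of
coordinates therefore has unit Jacobian and preserves $\av{\cdot}$. With
$\rho_i=Q_{ia}Q_{ib}$, linear interpolation in~(\ref{Hw}) gives
\begin{equation}
 w(\zeta)=\hat u+\zeta\hat v
 +\sum_h\frac{\pi_he_h}{\rho_h}\frac{(\zeta-Q_a)(\zeta-Q_b)}{\zeta-Q_h}.
\end{equation}
Put $\xi_i=\ii k_i\cdot\hat x$, $\gamma_i=e_i/\rho_i^2$ and
$\hat C_{ij}=\rho_iC_{ij}\rho_j$. Then $\theta_a=\xi_a$, $\theta_b=\xi_b$, and
$\theta_i=\xi_i+\sum_j\hat C_{ij}\gamma_j$ for the other legs. So $\gamma_i$ is
the sum of the trees rooted at $i$ in
\begin{equation}
 \Omega=\sum_{S}(-1)^{|S|-1}h(a,S,b)\prod_{i\in S}\eta_i\mathrm e^{\xi_i},
 \qquad d\Omega=\sum_i\gamma_i\,d\xi_i .
\end{equation}

Let $V_{ab}$ be the constant vector field with
$V_{ab}(\hat u+\zeta\hat v)=(\zeta-Q_a)\pi_b$. It satisfies
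$V_{ab}\xi_i=\langle ai\rangle[ib]$. Comparing the actions on $w(Q_a)$ and
$w(Q_b)$ shows that $V_{ab}=L_s(Q_a)$ with $s=\Pi_b$. Hence
$V_{ab}\theta_i=Q_{ia}[\Pi_i\Pi_b]$.

Denote $V_{ab}$ by a dot. We have $\ddot\xi=0$ and
$\dot\theta=(1-\hat C\gamma)^{-1}\dot\xi$, so that
$\ddot\Omega=\dot\xi^{\,T}\gamma(1-\hat C\gamma)^{-1}\dot\xi$. One more
derivative gives $\sum_c\dot\gamma_c\dot\theta_c^2$, that is,
\begin{equation}\label{third}
 V_{ab}^3\Omega=\sum_c\gamma_c\dot\theta_c^3
 =\sum_ce_c\,[\Pi_c\Pi_b]^3\,\frac{Q_{ca}}{Q_{cb}^2}.
\end{equation}

Momentum conservation implies
$\tr[a\,S\,b\,S']=2\,\langle a|S|b]\,\langle b|S'|a]$. Each term of $\Sigma$
occurs four times when $(a,b)$ and $(S,S')$ are ordered. Therefore
\begin{equation}
\begin{split}
 \tfrac12(-1)^m\Sigma
 &=\sum_{a\ne b}\av{e_ae_b\,(V_{ab}^3\Omega)(V_{ba}^3\Omega)}\\
 &=\sum_{a,b,c,d}\av{e_ae_be_ce_d\,
 \frac{[\Pi_c\Pi_b]^3}{Q_{cb}^2}\frac{[\Pi_d\Pi_a]^3}{Q_{da}^2}}\,Q_{ca}Q_{db},
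\end{split}
\end{equation}
where the four labels are distinct. The factor multiplying $Q_{ca}Q_{db}$ is
odd under $b\leftrightarrow c$ and under $a\leftrightarrow d$. Antisymmetrizing
in both pairs replaces $Q_{ca}Q_{db}$ by
$\frac12(Q_{ca}Q_{db}-Q_{ba}Q_{dc})=\frac12Q_{cb}Q_{da}$. The sum becomes
$\frac12\av{(2B)^2}$. Thus $\Sigma=4(-1)^m\av{B^2}$, and~(\ref{bdpr}) holds for
every $m\geq4$.

\section{Conclusion}

The correspondence between the self-dual equations and one-loop all-plus
amplitudes extends to any mixture of gluons and gravitons, and the loop
integral can be done in general. The essential step is Eq.~(\ref{G}). It
reduces the loop to an ultraviolet pole, and so establishes the pole structure
that previously had to be inferred from factorization. The
formulas~(\ref{mainA}), (\ref{mainM}) and~(\ref{bdpr}) then follow by algebra.
From earlier amplitude calculations I have used only the supersymmetry
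identities, the four-point values~(\ref{four}) and the tree form~(\ref{half})
of the half-soft function.

The results concern generic momenta and the order $g^n\kappa^m$. Terms of
higher order in $\kappa$, in which gluons and gravitons share the
loop~\cite{fp}, are not covered. The propagator of section~3 does not depend on
the marked leg, so it should also be useful when that leg has negative
helicity. The corresponding vertex is no longer of the form~(\ref{vertex}), and
I have not treated that case.

\appendix

\section{Convergence of the parameter integrals}

Consider one term of $\Tr(\mu^2\delta\DD\,GE)$. Suppose that $G$ has $r$
propagators, with momenta $p+q$, $p+q+K_1,\dots$, where $K_l$ is the momentum
of its $l$-th vertex. Suppose that the term of $E$ contains $\lambda$ factors
$\bar v$. By~(\ref{vbar}) its propagator has power $\lambda+\tau+1$, where
$\tau=0$ for the first term of $E$ in~(\ref{param}) and $\tau=1$ for the
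second. Thus
\[
 \nu-2=\lambda+(r-1)+\tau .
\]

Let $\alpha$ be the Feynman parameter of this propagator. Let $\beta_l$ be the
sum of the parameters of the propagators $l,\dots,r$ of $G$, so that
$1-\alpha=\beta_1\geq\dots\geq\beta_r$. Assign $b_j=\beta_1$ to a wave in $E$.
Assign $b_j=\beta_{l+1}$ and $t_j=1$ to a wave in the $l$-th vertex. Completing
the square gives
\begin{equation}\label{Delta}
 p=-\sum_jt_jb_jk_j,\qquad
 \Delta=\sum_{i<j}t_it_j\min(b_i,b_j)\bigl(1-\max(b_i,b_j)\bigr)s_{ij}.
\end{equation}
For non-collinear momenta of positive energy all $s_{ij}$ are positive, so
$\Delta$ is at least as large as any partial sum in~(\ref{Delta}). Let
$\mathcal N$ be the numerator, including the Feynman weight
$\alpha^{\lambda+\tau}$. It is a product of bounded factors, and three kinds of
factor obey stronger bounds. Below, $\lesssim$ allows constants that depend on
the external momenta.

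(a) Every $\bar v$ occurs in a bracket $[\pi_i\bar v]$, where $i$ is the last
wave of a chain $\bar e\,C\,\bar e\cdots\bar e$ in $\bar H$ or $Y$. So $t_i$ is
an integration variable. Different factors $\bar v$ have different $i$, because
$\eta_i^2=0$. Together with one power of $\alpha$, such a factor gives
\[
 \alpha\,\bigl|[\pi_i\tilde p]\bigr|\lesssim\alpha\sum_{j\ne i}t_jb_j
 \lesssim\Delta/t_i .
\]

(b) Consider the $l$-th vertex of $G$ and put $\beta=\beta_{l+1}$. If it
contains two or more waves, then $1\lesssim\Delta/\beta(1-\beta)$. If it is a
single wave $i$, it contains the bracket of $\pi_i$ with the adjacent loop
momentum. This is bounded by
\[
 \sum_{j\text{ earlier}}t_j(1-b_j)+\sum_{j\text{ later}}b_j
 \lesssim\frac{\Delta}{\beta(1-\beta)},
\]
where the waves of $E$ count as earlier.

(c) If $\tau=1$ there is a factor $W$. Each term of $Y$ is proportional to a
spinor $\pi_i$ whose $t_i$ is an integration variable, and this $i$ is not one
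of those in~(a). The two derivatives in $W$ produce either
$[\tilde q_Y\pi_i]$ or $[\tilde q_Y\tilde q_H]$. Here $q_Y$ and $q_H$ are the
parts of $q$ that come from $Y$ and from the $\bar H$ in $\sigma_s$. Both
brackets are bounded by the sum of the $t_j$ with $j\neq i$ in $E$. With the
last power of $\alpha$ this gives
\[
 \alpha\sum_{j\in E,\ j\ne i}t_j\lesssim\frac{\Delta}{\beta_1t_i}.
\]

There are $\nu-2$ such factors in all. Hence
$|\mathcal N|\lesssim\Delta^{\nu-2}/Z$, where $Z$ is a product of factors
$t_i$, $\beta_1$ and $\beta_l(1-\beta_l)$ in which no integration variable is
repeated. Since $\mathcal N$ is bounded, we also have
$|\mathcal N|\lesssim|\mathcal N|^\omega$ with
$\omega=(\nu-\frac52)/(\nu-2)<1$. Therefore
\begin{equation}
 |\mathcal N|\,\Delta^{3-\nu-\epsilon}\lesssim Z^{-\omega}\Delta^{1/2-\epsilon},
\end{equation}
which is integrable uniformly for $|\epsilon|\leq\frac14$. The limit
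$\epsilon\to0$ in~(\ref{int}) may thus be taken under the parameter integrals.
The bound also shows that $\mathcal N=0$ whenever $\Delta=0$, so scaleless terms
need no separate treatment.

\section{A four-point example}

The signs and normalizations in~(\ref{master}) can be compared by hand
with~(\ref{four}). Take
\[
 \pi_1=(1,0),\quad\pi_2=(-2,1),\quad\pi_3=(1,-2),\quad\pi_4=(0,1),\quad
 Q_j=j-1 .
\]
Then $C_{12}C_{34}=1$ and $(s_{12},s_{23},s_{13})=(-1,-3,4)$. Mark leg $4$. The
curly bracket in~(\ref{master}), with the color factor removed, takes the
following values:
\[
\begin{array}{ll}
 \text{four gluons, in the order }1234:&20\,(\tfrac12-1)=-10,\\[3pt]
 \text{gluons }1,2,3\text{ and graviton }4:&15\cdot4+20\cdot(-3)=0,\\[3pt]
 \text{gluons }1,4\text{ and gravitons }2,3:&20\,(-\tfrac72+\tfrac54)=-45,\\[3pt]
 \text{four gravitons}:&3\,(-\tfrac{137}{9}+\tfrac{98}{9})=-13 .
\end{array}
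\]
In each line the first contribution has only leg $4$ in $\delta\DD$, and the
second has leg $4$ and one other leg. After multiplication by $\ii/960\pi^2$,
all four values agree with~(\ref{four}).

\end{document}
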